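\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\nt}{\tilde n}
\newcommand{\PP}{\mathscr P}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{A short proof of global classical solvability in a chemotaxis(-Navier)-Stokes system with rotational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit the system
\[
\left\{
\begin{array}{l}
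n_t=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)-u\cdot\nabla n,\\[2pt]
c_t=\Delta c-nc-u\cdot\nabla c,\\[2pt]
u_t=\Delta u-\kappa(u\cdot\nabla)u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{array}
\right.\qquad(\star)
\]
with a matrix-valued sensitivity $S$ in a smooth bounded domain $\Om\subset\R^N$, where $(N,\kappa)=(2,1)$ or $(3,0)$. X.~Cao proved that $(\star)$ has a global bounded classical solution as soon as $\|c_0\|_{L^\infty(\Om)}$ is small. We give a simpler proof. For a suitable constant $\chi$, the functional $\io n^2(1+\chi^2c^2)$ decreases not only along $(\star)$, but also along the decoupled problem in which the density is frozen to an arbitrary nonnegative function. One application of Schauder's theorem therefore yields a solution on the whole time axis. No local existence theory, extensibility criterion or regularization of $S$ is needed, and one linear lemma bounds all three components in both dimensions.
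\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq}
\begin{cases}
n_t=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)-u\cdot\nabla n, &(x,t)\in\Om\times(0,\infty),\\
c_t=\Delta c-nc-u\cdot\nabla c, &(x,t)\in\Om\times(0,\infty),\\
u_t=\Delta u-\kappa(u\cdot\nabla)u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0, &(x,t)\in\Om\times(0,\infty),\\
\nabla c\cdot\nu=(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\quad u=0, &(x,t)\in\partial\Om\times(0,\infty),\\
n(x,0)=n_0(x),\quad c(x,0)=c_0(x),\quad u(x,0)=u_0(x), &x\in\Om,
\end{cases}
\end{equation}
in a bounded domain $\Om\subset\R^N$ with smooth boundary and outer normal $\nu$. The model goes back to Tuval et al.\ \cite{tuval}. Bacteria of density $n$ consume oxygen of concentration $c$. Both are carried by a fluid with velocity $u$ and pressure $P$, on which the bacteria act through the potential $\phi$.

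When $S$ is the identity, the analysis can be built on the functional $\io n\ln n+\frac12\io|\nabla c|^2/c$. It leads to global classical solutions and their stabilization in two dimensions \cite{win_cpde,win_arma}. For this scalar case, Shi, Wang and Yang have recently obtained large-data classical solutions of the Stokes-coupled system in $\R^3$ \cite{swy1} and of the fluid-free system in bounded domains of any dimension \cite{swy2}.

Bacteria swimming near a surface do not follow the oxygen gradient exactly, and $S$ then becomes a matrix \cite{xue_othmer}. The cancellation behind the above functional is lost. Without fluid, generalized solutions exist for large data \cite{win_rot}, and classical ones exist in the plane for small $c_0$ \cite{lswx}. With fluid, Cao and Lankeit \cite{cao_lan} treated data close to an equilibrium. Cao \cite{cao} then showed that smallness of $\|c_0\|_{L^\infty(\Om)}$ alone is enough, for the Navier-Stokes coupling if $N=2$ and for the Stokes coupling if $N=3$. Her proof cuts $S$ off near $\partial\Om$, solves the regularized problem locally, and derives a weighted $L^p$ estimate. It continues with separate bootstraps for $N=2$ and $N=3$, applies an extensibility criterion, and removes the cut-off by means of uniform H\"older estimates.

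Our aim is to reach Cao's theorem by a shorter route. We first fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $\PP$ for the Helmholtz projection, and $A=-\PP\Delta$ for the Stokes operator in $L^2_\sigma(\Om)$. The first eigenvalue of $A$ is $\lambda_1'$, and $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$. We assume that $\phi\in W^{1,\infty}(\Om)$ and that $S=(s_{ij})_{i,j\le N}$ satisfies
\begin{equation}\label{S}
s_{ij}\in C^2(\Ob\times[0,\infty)^2),\qquad |s_{ij}(x,n,c)|\le S_0(c)
\end{equation}
with a nondecreasing function $S_0$. The initial data are such that
\begin{equation}\label{data}
0\le n_0\in L^\infty(\Om),\qquad 0\le c_0\in W^{1,q}(\Om),\ \ q\in(N,\infty],\qquad u_0\in D(A^\alpha),\ \ \alpha\in(\tfrac N4,1).
\end{equation}
Finally, we put $m:=\frac1{|\Om|}\io n_0$ and $Q:=\Ob\times(0,\infty)$.

\begin{thm}[Cao \cite{cao}]\label{th1}
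Assume \eqref{S} and one of the following:
\begin{enumerate}
\item[(i)] $N=2$ and $\kappa=1$;
\item[(ii)] $N=3$ and $\kappa=0$.
\end{enumerate}
Let $\chi:=1+NS_0(1)$ and $\delta_0:=\frac1{10\chi}$. For all data satisfying \eqref{data} and $\|c_0\|_\infty<\delta_0$, problem \eqref{eq} has a global bounded classical solution with $n,c\ge0$ and
\begin{equation}\label{class}
\left\{
\begin{array}{l}
n\in C^{2,1}(Q)\cap C^0([0,\infty);L^2(\Om))\cap L^\infty(Q),\\[3pt]
c\in C^{2,1}(Q)\cap C^0(\Ob\times[0,\infty))\cap L^\infty((0,\infty);W^{1,q}(\Om)),\\[3pt]
u\in C^{2,1}(Q)\cap C^0(\Ob\times[0,\infty))\cap L^\infty((0,\infty);D(A^\alpha)),\\[3pt]
P+m\phi\in L^1((0,\infty);W^{1,2}(\Om)).
\end{array}
\right.
\end{equation}
\end{thm}

\begin{remark}
(a) In \cite{cao} the last line reads $P\in L^1((0,\infty);W^{1,2}(\Om))$. This cannot hold unless the hydrostatic pressure $-m\phi$ is subtracted. Indeed, for $(n_0,c_0,u_0)=(1,0,0)$ the energy identities give successively $c\equiv0$, $n\equiv1$ and $u\equiv0$, so that $\nabla P=-\nabla\phi$ at all times. From \eqref{class} one obtains $P\in L^1((0,T);W^{1,2}(\Om))$ for every finite $T$, and the printed assertion whenever it can hold, namely when $m\nabla\phi\equiv0$. We have also restored the factor $n$ in the boundary flux, in agreement with the weak formulation in \cite{cao}.

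(b) Since $\phi$ is merely Lipschitz, the sum $\nabla P+n\nabla\phi$ is read as $\nabla(P+n\phi)-\phi\nabla n$. We shall see that both of these terms are continuous in $Q$. If $\phi\in C^1(\Ob)$, then $\nabla P$ itself is continuous.
\end{remark}

The convergence rates of \cite{cao}, deduced there from the small-data theorem of \cite{cao_lan}, also follow in a few lines.

\begin{cor}\label{cor}
Let $0<\gamma<\min\{m,\lambda_1\}$ and $0<\gamma'<\min\{\gamma,\lambda_1'\}$. For the solution constructed in Theorem \ref{th1} there is $C>0$ such that
\[
\|n(t)-m\|_\infty+\|c(t)\|_{W^{1,q}(\Om)}\le Ce^{-\gamma t},\qquad\|u(t)\|_\infty\le Ce^{-\gamma't}\qquad\text{for all }t>0.
\]
\end{cor}

Weighting a power of $n$ by a function of $c$ is an idea of Winkler \cite{win_mn}. It was adapted to consumption by Tao \cite{tao}, and it is also the starting point of \cite{cao}. We use the simplest such quantity,
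\begin{equation}\label{E}
E:=\io(n-m)^2+\chi^2\io n^2c^2 .
\end{equation}
Our main observation is that its monotonicity does not use the coupling. Replace $n$ by any $\nt\ge0$ in $S$, in the consumption rate and in the buoyancy force. Then the equations can be solved one after another, and $E$ still decreases. Hence the map $\nt\mapsto n$ has an explicit invariant set on the whole interval $(0,\infty)$, and a fixed point is a global solution.

The same kind of decoupling is commonly used for \emph{local} existence; see \cite[Lemma 2.1]{ahn_hwang} for a recent instance with a nonlinear boundary condition. The linear Lemma \ref{lem:lin} combines Henry's semigroup method \cite{henry} with Bielecki's exponentially weighted norms. The final regularity step follows the pattern of \cite{cao_lan,cao}, but needs no uniform estimates. Apart from textbook inequalities and compactness theorems, we quote only linear parabolic and Stokes theory and the solvability of the two-dimensional Navier-Stokes equations.

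The paper is arranged as follows. Section 2 introduces the decoupled problem and the linear lemma. Section 3 contains the estimate for $E$, and Section 4 solves the decoupled problem. In Section 5 we find a fixed point and show that it is smooth. Section 6 treats the large time behavior, which gives the assertion on the pressure and completes the proofs.

\section{Decoupling}

From now on the hypotheses of Theorem \ref{th1} are in force. The choice of $\chi$ and $\delta_0$ enters only through
\begin{equation}\label{small}
|S(x,n,c)\xi|\le\chi|\xi|\quad\text{and}\quad\chi c\le\tfrac1{10}\qquad\text{for }x\in\Ob,\ n\ge0,\ 0\le c\le\|c_0\|_\infty,\ \xi\in\R^N.
\end{equation}
Constants $C$ may depend on the data of the problem, but never on $t$ or on the function $\nt$ below. We put $r:=\min\{q,4\}$, so that $N<r\le4$.

Let $L$ be either the Neumann realization of $-\Delta$ in $H=L^2(\Om)$, or $A$ in $H=L^2_\sigma(\Om)$. Let $V=D(L^{1/2})$, which is $W^{1,2}(\Om)$ or $W^{1,2}_{0,\sigma}(\Om)$, respectively, and set
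\[
\W:=L^2_{loc}([0,\infty);V)\cap W^{1,2}_{loc}([0,\infty);V^*)\subset C^0([0,\infty);H).
\]
For $v_0\in H$ and $f\in L^2_{loc}([0,\infty);V^*)$, the problem $v_t+Lv=f$, $v(0)=v_0$ has exactly one solution in $\W$. It is given by the variation-of-constants formula, and on bounded time intervals its norm in $\W$ is controlled by the norms of $v_0$ and $f$. For $F\in L^2(\Om;\R^N)$ we define $\nabla\cdot F\in(W^{1,2}(\Om))^*$ by
\[
\langle\nabla\cdot F,\psi\rangle:=-\io F\cdot\nabla\psi\qquad\text{for all }\psi\in W^{1,2}(\Om).
\]
With this usual convention, the equation $v_t=\Delta v-\nabla\cdot F$ includes the boundary condition $(\nabla v-F)\cdot\nu=0$. For this reason $S$ need not be cut off.

Let $R:=\|n_0-m\|_2^2+\chi^2\|n_0c_0\|_2^2$. In the Banach space $\X:=L^2(\Om\times(0,\infty);e^{-t}\,dx\,dt)$ consider the set
\[
\K:=\Big\{\nt\in\X\ \Big|\ \nt\ge0,\quad\operatorname*{ess\,sup}_{t>0}\|\nt(t)-m\|_2^2\le R,\quad\int_0^\infty\|\nt(t)-m\|_2^2\,dt\le\frac{2R}{\lambda_1}\Big\}.
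\]
It is convex, it is closed by Fatou's lemma, and it contains the constant $m$. For $\nt\in\K$ we solve, in this order,
\begin{align}
u_t+Au&=\PP\big((\nt-m)\nabla\phi-\kappa(u\cdot\nabla)u\big), & u(0)&=u_0,\label{du}\\
c_t&=\Delta c-u\cdot\nabla c-\nt c, & c(0)&=c_0,\label{dc}\\
n_t&=\Delta n-\nabla\cdot(nb),\qquad b:=S(x,\nt,c)\nabla c+u, & n(0)&=n_0.\label{dn}
\end{align}
Since $\PP\nabla\phi=0$, this is the weak form of \eqref{eq} when $n=\nt$.

\begin{proposition}\label{prop}
For each $\nt\in\K$, problem \eqref{du}--\eqref{dn} has exactly one solution with components in $\W$ such that
\begin{equation}\label{bound}
\sup_{t>0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,r}(\Om)}+\|A^\alpha u(t)\|_2\big)\le C .
\end{equation}
Here $C$ can be chosen independently of $\nt$. Moreover, $0\le c\le\|c_0\|_\infty$ and $n\in\K$.
\end{proposition}

The proof is given in Section 4. All three bounds come from the next lemma. In it, $Y\subset H$ and $Z$ are Banach spaces with continuous embeddings $Y\subset Z\subset V^*$. Measurability and integrals are understood in $V^*$. This is harmless, because in our applications the unit balls of $Y$ and $Z$ are closed in $V^*$.

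\begin{lem}\label{lem:lin}
Let $M>0$ and $\theta\in(0,1)$, and let $B(t):Y\to Z$ be a measurable family of linear operators. Suppose that for $t>0$
\[
\|e^{-tL}\|_{Y\to Y}\le M,\qquad\|e^{-tL}\|_{Z\to Y}\le M(1+t^{-\theta}),\qquad\|B(t)\|_{Y\to Z}\le M .
\]
Then for $v_0\in Y$ and $f\in L^\infty((0,\infty);Z)$ the problem
\[
v_t+Lv=B(t)v+f,\qquad v(0)=v_0,
\]
has exactly one solution in $\W\cap L^2_{loc}([0,\infty);Y)$. This solution belongs to $L^\infty_{loc}([0,\infty);Y)$, and
\begin{equation}\label{lin}
\sup_{t>0}\|v(t)\|_Y\le C(M,\theta)\Big(\|v_0\|_Y+\sup_{t>0}\|v(t)\|_Z+\|f\|_{L^\infty((0,\infty);Z)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix $\lambda>0$ so large that $k:=\int_0^\infty M(1+t^{-\theta})e^{-\lambda t}\,dt$ satisfies $Mk\le\frac12$. In terms of $w:=e^{-\lambda t}v$ the problem reads
\[
w(t)=e^{-t(L+\lambda)}v_0+\int_0^te^{-(t-s)(L+\lambda)}\big(B(s)w(s)+e^{-\lambda s}f(s)\big)\,ds .
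\]
By Young's convolution inequality, the right-hand side is a contraction in $L^\infty((0,T);Y)$ and in $L^2((0,T);Y)$ for every $T>0$. This gives existence in the first space and uniqueness in the second. Also $v\in\W$, since $Bv+f\in L^2_{loc}([0,\infty);V^*)$.

Now write the equation as $v_t+(L+\lambda)v=Bv+(\lambda v+f)$. By variation of constants, the finite number $y:=\sup_{t<T}\|v(t)\|_Y$ satisfies
\[
y\le M\|v_0\|_Y+\tfrac12y+k\|\lambda v+f\|_{L^\infty((0,T);Z)} .
\]
This implies \eqref{lin}.
\end{proof}

To verify the hypotheses we use the standard estimates for the Neumann heat semigroup, see \cite[Lemma 1.3]{win_jde} and \cite[Lemma 2.1]{cao_lan}. For $2\le p\le\ell\le\infty$, $\vartheta:=\frac N2(\frac1p-\frac1\ell)$ and $t>0$,
\begin{equation}\label{heat}
\begin{aligned}
\|e^{t\Delta}w\|_\ell&\le C(1+t^{-\vartheta})\|w\|_p, &\qquad \|\nabla e^{t\Delta}w\|_\ell&\le C(1+t^{-\frac12-\vartheta})\|w\|_p,\\
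\|\nabla e^{t\Delta}w\|_p&\le C\|\nabla w\|_p, & \|e^{t\Delta}\nabla\cdot F\|_\infty&\le C(1+t^{-\frac12-\frac N{2r}})\|F\|_r .
\end{aligned}
\end{equation}
The last estimate extends from $F\in C_0^\infty(\Om;\R^N)$ to all $F\in L^r(\Om;\R^N)$ by density. For the Stokes operator we have $\|A^\alpha e^{-tA}\|\le t^{-\alpha}$ by the spectral theorem. Furthermore, $\|w\|_{W^{2,2}(\Om)}\le C\|Aw\|_2$ on $D(A)$, and $D(A^\alpha)$ embeds compactly into $C^0(\Ob)$ and into $V$ because $\alpha>\frac N4\ge\frac12$.

\section{A priori estimate for $n$}

This is the only place where the smallness of $c_0$ is needed. Note that no relation between $n$ and $\nt$ is assumed.

\begin{lem}\label{lem:E}
Let $\nt\in\K$ and let $u\in L^\infty((0,\infty);L^2_\sigma(\Om))$ be bounded. Let $c,n\in\W$ solve \eqref{dc} and \eqref{dn}. Assume that $0\le c\le\|c_0\|_\infty$, and that $n$ is nonnegative and bounded on bounded time intervals. Then the functional \eqref{E} satisfies
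\begin{equation}\label{dE}
E'+\frac12\io|\nabla n|^2+2\chi^2\io\nt\,n^2c^2\le0\qquad\text{for a.e. }t>0,
\end{equation}
and $n\in\K$.
\end{lem}

\begin{proof}
Let $\Phi(n,c):=\frac12(n-m)^2+\frac12\chi^2n^2c^2$, so that $\Phi_n=n-m+\chi^2nc^2$ and $\Phi_c=\chi^2n^2c$. Since $n,c\in\W$ are bounded on bounded time intervals, mollification in time shows that $E$ is locally absolutely continuous with $\frac12E'=\langle n_t,\Phi_n\rangle+\langle c_t,\Phi_c\rangle$. The terms containing $u$ add up to
\[
\io nu\cdot\nabla\Phi_n-\io\Phi_c\,u\cdot\nabla c=\io u\cdot\nabla(n\Phi_n-\Phi)=0 .
\]
Therefore
\[
\frac12E'+\io D+\chi^2\io\nt\,n^2c^2=0,\qquad\text{where }D:=(\nabla n-nS\nabla c)\cdot\nabla\Phi_n+\nabla c\cdot\nabla\Phi_c .
\]
Put $s:=\chi c$, $\xi:=\nabla n$ and $\eta:=\chi n\nabla c$. Then
\[
\nabla\Phi_n=(1+s^2)\xi+2s\eta,\qquad\nabla c\cdot\nabla\Phi_c=2s\,\xi\cdot\eta+|\eta|^2,
\]
and \eqref{small} gives $|nS\nabla c|\le|\eta|$ and $0\le s\le\frac1{10}$. Hence
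\begin{align*}
D&\ge(1+s^2)|\xi|^2+(1-2s)|\eta|^2-(1+4s+s^2)|\xi||\eta|\\
&\ge\tfrac12(1-4s+s^2)|\xi|^2+\tfrac12(1-8s-s^2)|\eta|^2\ \ge\ \tfrac14|\xi|^2,
\end{align*}
which proves \eqref{dE}.

Testing \eqref{dn} with $1$ shows that $n(t)$ has mean value $m$. Thus $\lambda_1\|n-m\|_2^2\le\|\nabla n\|_2^2$. Since $E(0)=R$, integration of \eqref{dE} yields
\[
\|n(t)-m\|_2^2+\frac{\lambda_1}2\int_0^t\|n-m\|_2^2\le R\qquad\text{for all }t>0,
\]
and so $n\in\K$.
\end{proof}

\section{Boundedness in the decoupled problem}

Throughout this section $\nt\in\K$ is fixed.

\subsection{Boundedness of $u$}

In both cases (i) and (ii), for $u_0\in V$ and a force in $L^2_{loc}([0,\infty);L^2(\Om))$, the fluid equation has exactly one solution $u\in\W$, and this solution satisfies $u_t,Au\in L^2_{loc}([0,\infty);L^2(\Om))$; see \cite[Ch.~III, \S\S1 and 3]{temam}. This applies to \eqref{du}.

\begin{lem}\label{lem:u}
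The solution of \eqref{du} satisfies $\sup_{t>0}\|A^\alpha u(t)\|_2\le C$. In particular, $|u|\le C$.
\end{lem}

\begin{proof}
We test \eqref{du} with $u$ and with $Au$. If $\kappa=1$, then $N=2$, and Ladyzhenskaya's inequality gives $\|(u\cdot\nabla)u\|_2\le C\|u\|_2^{1/2}\|\nabla u\|_2\|Au\|_2^{1/2}$. In both cases, Young's inequality thus leads to
\begin{align}
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2&\le C\|\nt-m\|_2^2,\label{u1}\\
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2&\le C\|u\|_2^2\|\nabla u\|_2^4+C\|\nt-m\|_2^2 .\label{u2}
\end{align}
As $\nt\in\K$, \eqref{u1} bounds $\sup_t\|u\|_2$ and $\int_0^\infty\|\nabla u\|_2^2$. Gronwall's lemma applied to \eqref{u2} then bounds $\sup_t\|\nabla u\|_2$. Consequently $B(t)v:=-\kappa\PP((v\cdot\nabla)u(t))$ is uniformly bounded from $Y=D(A^\alpha)\subset L^\infty(\Om)$ to $Z=L^2_\sigma(\Om)$. The claim follows from Lemma \ref{lem:lin} with $\theta=\alpha$ and $f=\PP((\nt-m)\nabla\phi)$.
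\end{proof}

\subsection{Boundedness of $c$}

\begin{lem}\label{lem:c}
Problem \eqref{dc} has exactly one solution in $\W\cap L^2_{loc}([0,\infty);W^{1,r}(\Om))$. It satisfies $0\le c\le\|c_0\|_\infty$ and $\sup_{t>0}\|c(t)\|_{W^{1,r}(\Om)}\le C$.
\end{lem}

\begin{proof}
The operators $B(t)v:=-u\cdot\nabla v-\nt v$ are uniformly bounded from $Y=W^{1,r}(\Om)\subset L^\infty(\Om)$ to $Z=L^2(\Om)$. By \eqref{heat}, Lemma \ref{lem:lin} applies with $\theta=\frac12+\frac N2(\frac12-\frac1r)\le\frac78$ and provides the solution. We test with $\min\{c,0\}$ and with $(c-\|c_0\|_\infty)_+$. The transport term vanishes and $\nt\ge0$, so the $L^2$ norms of both functions are nonincreasing and hence zero. Thus $0\le c\le\|c_0\|_\infty$, and \eqref{lin} gives the last bound.
\end{proof}

\subsection{Boundedness of $n$}

\begin{proof}[Proof of Proposition \ref{prop}]
It remains to treat \eqref{dn}. By Lemmata \ref{lem:u} and \ref{lem:c} and by \eqref{small}, we have $\|b(t)\|_r\le C$. Therefore $B(t)v:=-\nabla\cdot(vb(t))$ is uniformly bounded from $Y=L^\infty(\Om)$ to
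\[
Z:=\{g+\nabla\cdot F\mid g\in L^2(\Om),\ F\in L^r(\Om;\R^N)\},
\]
normed by the infimum of $\|g\|_2+\|F\|_r$ over all representations. By \eqref{heat}, Lemma \ref{lem:lin} applies with $\theta=\frac12+\frac N{2r}\in[\frac N4,1)$. It provides a unique solution $n$, which is bounded on bounded time intervals.

For $w:=\min\{n,0\}$, the inequalities of H\"older, Gagliardo-Nirenberg and Young give
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\io wb\cdot\nabla w\le C\|w\|_2^{1-\frac Nr}\|w\|_{W^{1,2}(\Om)}^{1+\frac Nr}\le\|\nabla w\|_2^2+C\|w\|_2^2 .
\]
Since $w(0)=0$, we conclude that $n\ge0$. Now Lemma \ref{lem:E} shows that $n\in\K$. In particular $\|n(t)\|_Z\le\|n(t)\|_2\le C$, and \eqref{lin} yields $\|n(t)\|_\infty\le C$.
\end{proof}

\section{Passing to a fixed point}

By Proposition \ref{prop}, $\Psi(\nt):=n$ defines a map $\Psi:\K\to\K$.

\begin{lem}\label{lem:fix}
The map $\Psi$ has a fixed point.
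\end{lem}

\begin{proof}
Let $(\nt_j)\subset\K$, and let $(n_j,c_j,u_j)$ be the corresponding solutions. By \eqref{bound}, they are bounded in $\W$ on bounded time intervals. By the Aubin-Lions lemma, a subsequence converges to some $(n,c,u)$ a.e.\ and, on bounded time intervals, weakly in $\W$. Since $(n_j)$ is uniformly bounded, $n_j\to n$ in $\X$ along this subsequence. So $\Psi(\K)$ is relatively compact.

Suppose in addition that $\nt_j\to\nt$ in $\X$, and hence a.e.\ along a further subsequence. Each of the terms
\[
(u_j\cdot\nabla)u_j,\qquad u_j\cdot\nabla c_j,\qquad c_j\nt_j,\qquad n_jS(x,\nt_j,c_j)\nabla c_j,\qquad n_ju_j
\]
is the product of a uniformly bounded, a.e.\ convergent factor and a factor converging weakly in $L^2(\Om\times(0,T))$ for all $T$. Hence $(n,c,u)$ solves \eqref{du}--\eqref{dn} for $\nt$. It inherits \eqref{bound}, so $n=\Psi(\nt)$ by uniqueness. As this applies to every subsequence, $\Psi$ is continuous. Schauder's theorem completes the proof.
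\end{proof}

From now on, $(n,c,u)$ is the solution of \eqref{du}--\eqref{dn} belonging to a fixed point $\nt=n$. Since $u_t+Au=\PP(n\nabla\phi-\kappa(u\cdot\nabla)u)$, the Helmholtz decomposition defines $P$ through
\begin{equation}\label{P}
\nabla P=u_t-\Delta u+\kappa(u\cdot\nabla)u-n\nabla\phi,\qquad\io(P+m\phi)=0 .
\end{equation}

Smoothness is now a matter of linear theory. For $k\in\{0,1,2\}$, let $\CC^k$ be the class of functions which, for all $0<\tau<T$, belong to $C^{k+\beta,\frac{k+\beta}2}(\Ob\times[\tau,T])$ with some $\beta\in(0,1)$. We use the following classical results. They are usually stated for zero initial data, and the present form is obtained on multiplying the solution by a cut-off function of $t$.

Let $v\in\W$ be a bounded solution of $v_t=\Delta v-\nabla\cdot F+g$ with $F,g\in L^\infty_{loc}(Q)$.
\begin{enumerate}
\item[(H0)] We have $v\in\CC^0$ \cite[Theorem 1.3]{pv}.
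\item[(H1)] If $F\in\CC^0$, then $v\in\CC^1$ \cite[Theorem 1.1]{lieberman}.
\item[(H2)] If $F\in\CC^1$ and $g\in\CC^0$, then $v\in\CC^2$. The equation and the condition $(\nabla v-F)\cdot\nu=0$ then hold pointwise \cite[Theorem IV.5.3]{lsu}.
\end{enumerate}
Let $v\in\W$ be a bounded solution of $v_t+Av=\PP f$.
\begin{enumerate}
\item[(S1)] If $f\in L^p_{loc}(Q)$ with $2\le p<\infty$, then $v_t,D^2v\in L^p_{loc}(Q)$ \cite[Theorem 2.8]{giga_sohr}. For $p>N+2$ this implies $v\in\CC^1$ \cite[Lemma II.3.3]{lsu}.
\item[(S2)] If $f\in\CC^0$, then $v\in\CC^2$ \cite[Theorem 1.1]{solonnikov}.
\end{enumerate}
Concerning (S2), note that $\PP f\in\CC^0$. Indeed, $f$ is locally H\"older continuous in $t$ with values in some $C^\beta(\Ob)$, and $\PP$ is bounded on that space.

\begin{lem}\label{lem:reg}
We have $n,c,u\in\CC^2$ and $\nabla(P+n\phi)\in\CC^0$, and the equations and boundary conditions in \eqref{eq} hold pointwise.
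\end{lem}

\begin{proof}
We know that $n$, $c$ and $u$ are bounded and that $D^2u\in L^2_{loc}(Q)$. By the inequality $\|\nabla u\|_{2p}^2\le C\|u\|_\infty\|u\|_{W^{2,p}(\Om)}$ and by (S1) with $f=n\nabla\phi-\kappa(u\cdot\nabla)u$, the property $D^2u\in L^p_{loc}(Q)$ implies $u_t,D^2u\in L^{2p}_{loc}(Q)$. Two such steps reach the exponent $8>N+2$, so $u\in\CC^1$.

The equation for $c$ has the above form with $F=cu$ and $g=-nc$. Thus (H0) and then (H1) give $c\in\CC^1$. The equation for $n$ has this form with $F=n(S(x,n,c)\nabla c+u)$ and $g=0$. This $F$ is now locally bounded, so (H0) and then (H1) give $n\in\CC^1$. Next, (H2) yields first $c\in\CC^2$ and then, because $S\in C^2$, also $n\in\CC^2$.

Finally, $\PP(n\nabla\phi)=-\PP(\phi\nabla n)$. Hence (S2) applies with $f=-\phi\nabla n-\kappa(u\cdot\nabla)u\in\CC^0$ and gives $u\in\CC^2$. By \eqref{P}, $\nabla(P+n\phi)=u_t-\Delta u-f\in\CC^0$.
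\end{proof}

\section{Stabilization}

At the fixed point, the last term in \eqref{dE} forces $E$ to decay exponentially.

\begin{lem}\label{lem:decay}
There is $\mu>0$ such that $\|n(t)-m\|_2^2\le Re^{-\mu t}$ for all $t>0$. Moreover, $\int_0^\infty\|Au\|_2\,dt<\infty$.
\end{lem}

\begin{proof}
If $m=0$, then $n\equiv0$ and any $\mu$ will do. Let $m>0$. We have $n^2\le\frac2mn^3$ where $n\ge\frac m2$, and $n^2\le(n-m)^2$ elsewhere. Since $\chi c\le1$, it follows that
\[
E\le2\io(n-m)^2+\frac{2\chi^2}m\io n^3c^2\le\frac2{\lambda_1}\io|\nabla n|^2+\frac{2\chi^2}m\io n^3c^2 .
\]
So \eqref{dE} with $\nt=n$ gives $E'+\mu E\le0$ for $\mu:=\min\{\frac{\lambda_1}4,m\}$, which proves the first claim.

Fix $0<\varepsilon<\min\{\mu,\lambda_1'\}$. Multiplying \eqref{u1} by $e^{\varepsilon t}$, integrating and using $\lambda_1'\|u\|_2^2\le\|\nabla u\|_2^2$, we find that $\int_0^\infty e^{\varepsilon t}\|\nabla u\|_2^2<\infty$. The right-hand side of \eqref{u2} is at most $C\|\nabla u\|_2^2+Ce^{-\mu t}$. The same procedure applied to \eqref{u2} therefore gives $\int_0^\infty e^{\varepsilon t}\|Au\|_2^2<\infty$, and the Cauchy-Schwarz inequality yields the second claim.
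\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmata \ref{lem:fix} and \ref{lem:reg}, $(n,c,u,P)$ solves \eqref{eq} classically in $Q$, and $n,c\ge0$. The functions $n,c,u$ satisfy \eqref{bound} and belong to $C^0([0,\infty);L^2(\Om))$ with the prescribed initial values. Since $W^{1,r}(\Om)$ and $D(A^\alpha)$ embed compactly into $C^0(\Ob)$, both $c$ and $u$ are continuous in $\Ob\times[0,\infty)$.

Now that $n$ is bounded, Lemma \ref{lem:lin} applies to \eqref{dc} also with $Y=W^{1,q}(\Om)$, $Z=L^q(\Om)$ and $\theta=\frac12$. The solution it provides is $c$, by the uniqueness in Lemma \ref{lem:c}. Hence $c\in L^\infty((0,\infty);W^{1,q}(\Om))$.

Finally, applying $I-\PP$ to \eqref{P} gives
\[
\nabla(P+m\phi)=(I-\PP)\big(-\Delta u+\kappa(u\cdot\nabla)u-(n-m)\nabla\phi\big).
\]
Since $u$ is bounded, the Poincar\'e inequality shows that $\|P+m\phi\|_{W^{1,2}(\Om)}\le C(\|Au\|_2+\|n-m\|_2)$. This is integrable over $(0,\infty)$ by Lemma \ref{lem:decay}.
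\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $v$ solves the problem in Lemma \ref{lem:lin}, then $e^{\beta t}v$ solves it with $B+\beta$ and $e^{\beta t}f$ in place of $B$ and $f$. By \eqref{lin}, a decay rate of $v$ and $f$ in $Z$ is therefore also a decay rate of $v$ in $Y$.

Fix $\beta\in(\gamma,m)$. We have
\[
\frac12\frac d{dt}\|c\|_2^2+\|\nabla c\|_2^2+m\|c\|_2^2=\io(m-n)c^2\le C\|n-m\|_2\|c\|_{W^{1,2}(\Om)}^2 .
\]
Since $\|n-m\|_2\to0$, this gives $\|c\|_2\le Ce^{-\beta t}$. The rate passes to $W^{1,r}(\Om)\subset L^q(\Om)$, and then to $W^{1,q}(\Om)$.

Next, $v:=n-m$ solves $v_t=\Delta v-\nabla\cdot(vb)+f$ with $f=-m\nabla\cdot(S\nabla c)$, and
\[
\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2=\io nS\nabla c\cdot\nabla v\le Ce^{-\beta t}\|\nabla v\|_2 .
\]
As $\gamma<\min\{\beta,\lambda_1\}$, the inequalities of Young and Poincar\'e give $\|v\|_2\le Ce^{-\gamma t}$. This rate passes to $L^\infty(\Om)$.

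Lastly, $\frac12\frac d{dt}\|u\|_2^2+\lambda_1'\|u\|_2^2\le Ce^{-\gamma t}\|u\|_2$ yields $\|u\|_2\le Ce^{-\gamma't}$. This rate passes to $D(A^\alpha)\subset L^\infty(\Om)$.
\end{proof}

\end{document}
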